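\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\BUC}{\text{\rm{BUC}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[K\=omura's theorem on lattices of functions]{K\=omura's theorem on lattices of continuous and integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
K\=omura proved that a strongly continuous semigroup of nonlinear contractions on a Hilbert space has a dense set of Lipschitz orbits and a generator. We extend these two statements to non-reflexive spaces. Our main result shows that the Lipschitz set is dense for every contraction semigroup on a space of continuous functions, or on any predual of an $L^1$-space, and for every monotone contraction semigroup on $L^1$. The approximation is quantitative, with absolute constants. We then show that every contraction semigroup on $c_0$, on $\ell^1$, or on a $c_0$- or $\ell^p$-sum of finite-dimensional spaces is generated by an m-accretive operator. Among the separable spaces $C_0(\Omega)$, this generation theorem holds exactly when $\Omega$ is discrete.
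\end{abstract}

\maketitle

\section{Introduction}

The solution operators of Hamilton--Jacobi equations form semigroups of contractions on spaces of continuous functions. Those of scalar conservation laws and of the porous medium equation form semigroups of monotone contractions on $L^1$. The common framework for these equations is the Cauchy problem
\[
u'(t)+Au(t)\ni 0,\qquad u(0)=x,
\]
in a Banach space $X$. By the theorem of Crandall and Liggett \cite{CL1}, a densely defined m-accretive operator $A$ gives rise to a contraction semigroup via
\begin{equation}\label{eq:exp}
S(t)x=\lim_{n\to\infty}\Big(I+\frac tn A\Big)^{-n}x .
\end{equation}
Frequently, however, the semigroup comes first, for instance as a value function or as the limit of a numerical scheme. This leads to the converse question, whether an arbitrary strongly continuous contraction semigroup $S$ on $X$ has the following properties:
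\begin{itemize}
\item[(K1)] the points $x$ with a Lipschitz continuous orbit $t\mapsto S(t)x$ are dense in $X$,
\item[(K2)] $S$ is generated by an m-accretive operator.
\end{itemize}
Property (K2) implies (K1). If $X$ has the Radon--Nikod\'ym property, then (K1) says that the classical generator is densely defined. In other spaces, classical differentiability is too much to ask even under (K2), cf.\ \cite[Section~4]{CL1}, and the set in (K1) takes over the role of the domain, cf.\ Crandall \cite{Cr}.

For linear semigroups, (K1) follows by averaging an orbit over time. A nonlinear semigroup does not commute with averages, and it is not clear that it has a single Lipschitz orbit. In Hilbert spaces, both properties hold by a theorem of K\=omura \cite{Ko}, see also Crandall and Pazy \cite{CP}. The theorem was extended to finite-dimensional spaces by Crandall and Liggett \cite{CL2}, to uniformly smooth spaces by Baillon \cite{Bai}, and to reflexive spaces with a uniformly G\^ateaux differentiable norm by Reich \cite{Re}. These results also cover semigroups on closed convex subsets. We refer to Ha and Jung \cite{HJ} for the statement of the general problem and its history. The proofs rest on compactness or on smoothness of the norm, so that they exclude the two settings mentioned at the beginning. To the best of our knowledge, neither (K1) nor (K2) has been established in the literature for any non-reflexive space.

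In this paper, we settle (K1) for all contraction semigroups on spaces of continuous functions and for all monotone contraction semigroups on $L^1$. The set in (K1) also appears in the work of Denk et al.\ \cite{DKN}, developed further by Blessing et al.\ \cite{BDKN}. They work with the \emph{Lipschitz set}, which is defined by the semigroup alone and is invariant under it, and they use the order structure of the space where differentiability in norm is not available. Their semigroups are convex, and elements of the Lipschitz set are supplied by the examples. Since we have neither convexity nor a Lipschitz orbit to start from, we consider the larger sets
\[
Z(v,r)=\big\{x\colon \|S(t)x-x\|\le vt+r\text{ for all }t\ge0\big\},
\]
where we call $v$ the speed and $r$ the defect. Every point has an arbitrarily small defect at a sufficiently high speed. In Section~\ref{sec:density}, we show that lattice operations on an orbit, combined in the first setting with one midpoint, reduce the defect by a fixed factor, while the speed increases as little as we wish. An iteration then yields our main result, Theorem~\ref{thm:main}: for all $x$ and $\tau>0$, there exists some $y$ with
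\[
\|y-x\|\le c\sup_{s\le\tau}\|S(s)x-x\|\quad\text{and}\quad \|S(t)y-y\|\le \frac{2t}{\tau}\sup_{s\le\tau}\|S(s)x-x\|
\]
for all $t\geq 0$, where $c$ is an absolute constant. The proof uses no resolvents.

In Section~\ref{sec:generation}, we prove (K2) for $c_0$, for $\ell^1$, and for $c_0$- and $\ell^p$-sums of finite-dimensional spaces. In particular, K\=omura's theorem holds on $\ell^1$ in its original form, with a densely defined classical generator. Section~\ref{sec:examples} contains two examples that delimit these results. The first one completes the answer for separable spaces $C_0(\Omega)$: property (K1) always holds, while (K2) holds for all contraction semigroups if and only if $\Omega$ is discrete. We do not decide (K1) for non-monotone semigroups on $L^1[0,1]$, nor (K2) on $L^1[0,1]$.

\section{Setup and notation}\label{sec:setup}

Let $X$ be a real Banach space and $C$ a nonempty closed subset of $X$. If $X$ is a Banach lattice, we call $C$ a \emph{sublattice} if it contains $x\vee y$ and $x\wedge y$ for all $x,y\in C$. A sublattice need not be convex.

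\begin{definition}
A family $S=(S(t))_{t\ge0}$ of maps $C\to C$ is a \emph{contraction semigroup} on $C$ if, for all $x,y\in C$ and $s,t\ge0$,
\begin{enumerate}
\item[(S1)] $S(0)x=x$ and $S(t+s)x=S(t)S(s)x$,
\item[(S2)] $\|S(t)x-S(t)y\|\le\|x-y\|$,
\item[(S3)] $\omega_x(\tau):=\sup_{h\in[0,\tau]}\|S(h)x-x\|\to0$ as $\tau\downarrow0$.
\end{enumerate}
It is \emph{monotone} if $X$ is a Banach lattice and $x\le y$ implies $S(t)x\le S(t)y$ for all $t\geq 0$.
\end{definition}

\begin{definition}
For $v,r\ge0$, let
\[
Z(v,r):=\big\{x\in C\colon \|S(t)x-x\|\le vt+r\text{ for all }t\ge0\big\}.
\]
The \emph{Lipschitz set} of $S$ is $D_L:=\bigcup_{v\ge0}Z(v,0)$. For $x\in D_L$, we denote by $|x|_S$ the smallest $v$ with $x\in Z(v,0)$.
\end{definition}

The first part of the next lemma resembles the invariance in \cite{DKN}, with a defect added. The second part shows that $D_L$ is the Lipschitz set as defined there.

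\begin{lemma}\label{lem:basic}
Let $x\in C$ and $v,r\ge0$.
\begin{itemize}
\item[(i)] If $x\in Z(v,r)$, then $\|S(t)x-S(s)x\|\le v|t-s|+r$ for all $s,t\ge0$.
\item[(ii)] Let $\tau>0$. If $\|S(\tau)x-x\|\le v\tau$ and $\|S(s)x-x\|\le vs+r$ for all $s\in[0,\tau]$, then $x\in Z(v,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\le t$, one has $\|S(t)x-S(s)x\|\le\|S(t-s)x-x\|$. This gives (i) and shows that $t\mapsto\|S(t)x-x\|$ is subadditive. For (ii), write $t=k\tau+s$ with $k\in\N_0$ and $s\in[0,\tau)$.
\end{proof}

A set $A\subset X\times X$ is \emph{accretive} if
\[
\|y-y'\|\le\|y-y'+\lambda(w-w')\|\quad\text{for all }(y,w),(y',w')\in A\text{ and }\lambda>0.
\]
It is \emph{m-accretive} if, in addition, $I+\lambda A$ is onto for one, or equivalently for all, $\lambda>0$. For $u,w\in X$ and $\kappa>0$, we write
\[
[u,w]_\kappa:=\frac{\|u+\kappa w\|-\|u\|}{\kappa}\quad\text{and}\quad [u,w]:=\inf_{\kappa>0}\,[u,w]_\kappa=\lim_{\kappa\downarrow 0}\,[u,w]_\kappa .
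\]
We use the following result of Crandall and Liggett \cite{CL1} and B\'enilan \cite{Be}, see also \cite[Section~4.1]{Bar}.

\begin{theorem}\label{thm:CLB}
Let $A$ be m-accretive with dense domain $D(A)$. Then \eqref{eq:exp} defines a contraction semigroup on $X$, which is said to be generated by $A$. Its orbit starting in $z\in X$ is the unique continuous function $u\colon[0,\infty)\to X$ with $u(0)=z$ and
\begin{equation}\label{eq:integral}
\|u(t)-y\|\le\|u(s)-y\|+\int_s^t[u(\tau)-y,-w]\dd\tau
\end{equation}
for all $(y,w)\in A$ and $0\le s\le t$.
\end{theorem}

\section{Density of the Lipschitz set}\label{sec:density}

In this section, we prove (K1). We say that $X$ has the \emph{finite intersection property} if every finite family of pairwise intersecting closed balls in $X$ has a common point.

The lattices $C(K)$, $C_0(\Omega)$, $C_b(\Omega)$, $\BUC(\Omega)$, and $L^\infty(\mu)$ have this property. Indeed, if $\|f_i-f_j\|\le r_i+r_j$ for all $i,j$, then
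\[
a:=\max_i\,(f_i-r_i)\le\min_i\,(f_i+r_i)=:b.
\]
The function $a^+-b^-$ belongs to the space and lies between $a$ and $b$, so that it is a common point of the balls. More generally, by Lindenstrauss \cite[Theorem~6.1]{Li}, a real Banach space has the finite intersection property if and only if its dual is isometric to an $L^1$-space.

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $S$ be a contraction semigroup on $C$, and assume one of the following:
\begin{itemize}
\item[(a)] $C=X$ and $X$ has the finite intersection property,
\item[(b)] $C$ is a closed sublattice of $X=L^1(\mu)$ for a $\sigma$-finite measure $\mu$, and $S$ is monotone.
\end{itemize}
Then $D_L$ is dense in $C$. More precisely, there is an absolute constant $c$ with the following properties.
\begin{itemize}
\item[(i)] For all $v,r>0$, $\delta\in(0,1]$, and $x\in Z(v,r)$, there exists some $y\in D_L$ with
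\[
|y|_S\le(1+\delta)v\quad\text{and}\quad\|y-x\|\le c\,\delta^{-10}r.
\]
\item[(ii)] For all $x\in C$ and $\tau>0$, there exists some $y\in D_L$ with
\[
|y|_S\le 2\omega_x(\tau)/\tau\quad\text{and}\quad\|y-x\|\le c\,\omega_x(\tau).
\]
\end{itemize}
\end{theorem}

The proof rests on two lemmas, which reduce the defect in the cases (a) and (b), respectively. Centres of orbits are a standard tool for finding fixed points under a supremum norm, cf.\ Sine \cite{Si} and Soardi \cite{So}. In the first lemma, we take the centre of a moving orbit, with radii that grow at its speed.

\begin{lemma}\label{lem:sup}
Assume \emph{(a)}. Let $v,r>0$, $x\in Z(v,r)$, and $\eta\in(0,1]$. Then there exists some $x'\in Z\big((1+\eta)v,\tfrac78r\big)$ with $\|x'-x\|\le4r/\eta$.
\end{lemma}

\begin{proof}
Let $T:=r/(\eta v)$. By Lemma~\ref{lem:basic}(i), the closed balls with centres $S(t)x$ and radii $\frac r2+v|t-T|$, for $t\in[0,2T]$, intersect pairwise. Choose finitely many $t_i\in[0,2T]$ such that every $t\in[0,2T]$ satisfies $\|S(t)x-S(t_i)x\|+v|t-t_i|\le\frac r8$ for some $i$. A common point $p$ of the corresponding balls satisfies
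\begin{equation}\label{eq:centre}
\|p-S(t)x\|\le\rho+v|t-T|\quad\text{for all }t\in[0,2T],\quad\text{where }\rho:=\tfrac58r.
\end{equation}
We define $P_0(t):=S(T+t)x$ and $P_1(t):=S(t)p$ for $t\geq 0$, and
\[
x':=\tfrac12\big(P_0(T)+P_1(T)\big).
\]
Let $s\in[0,T]$. Since $P_j(T)=S(s)P_j(T-s)$, the convexity of the norm and (S2) give
\begin{align*}
\|S(s)x'-x'\|&\le\frac12\sum_{j=0}^1\|S(s)x'-P_j(T)\|\le\frac12\sum_{j=0}^1\|x'-P_j(T-s)\|\\
&\le\frac14\sum_{i,j=0}^1\|P_i(T)-P_j(T-s)\|.
\end{align*}
By Lemma~\ref{lem:basic}(i), (S2), and \eqref{eq:centre}, the four terms satisfy
\begin{align*}
\|P_0(T)-P_0(T-s)\|&\le r+vs,\\
\|P_0(T)-P_1(T-s)\|&\le\|S(T+s)x-p\|\le\rho+vs,\\
\|P_1(T)-P_0(T-s)\|&\le\|p-S(T-s)x\|\le\rho+vs,\\
\|P_1(T)-P_1(T-s)\|&\le\|S(s)p-S(T+s)x\|+\|S(T+s)x-p\|\le2\rho+vs.
\end{align*}
Hence, $\|S(s)x'-x'\|\le\frac r4+\rho+vs=\frac78r+vs$. For $s=T$, the right-hand side is at most $(1+\eta)vT$, and Lemma~\ref{lem:basic}(ii) shows that $x'\in Z\big((1+\eta)v,\frac78r\big)$. Finally,
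\[
\|x'-x\|\le\tfrac12\|P_1(T)-P_0(T)\|+\|S(2T)x-x\|\le\tfrac12\rho+r+2vT\le 4r/\eta. \qedhere
\]
\end{proof}

In $L^1$, such centres need not exist. We replace them by the pointwise quantiles of the orbit over a time window. These minimize a functional that does not increase under the semigroup, and we choose a time at which its minimum is almost constant. The required facts on quantiles are collected in Appendix~\ref{app:quantiles}.

\begin{lemma}\label{lem:L1}
Assume \emph{(b)}. Let $v,r>0$, $x\in Z(v,r)$, and $\eta\in(0,\frac1{10}]$. Then there exists some $x'\in Z\big((1+14\eta)v,\tfrac r2\big)$ with $\|x'-x\|\le403\,\eta^{-10}r$.
\end{lemma}

\begin{proof}
We set $U:=[\eta,1-\eta]$ and
\[
W:=\frac r{\eta v},\quad \Delta:=r+vW,\quad \theta:=\frac{\eta^6}{400},\quad \sigma:=\theta W,\quad n:=\lceil\theta^{-2}\eta^{-3}\rceil.
\]
Then $\Delta\le2r/\eta$ and $\theta\Delta=(1+\eta)v\sigma$. The orbit $P(t):=S(t)x$ satisfies
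\begin{equation}\label{eq:window}
\|P(t)-P(s)\|\le\Delta\quad\text{whenever }|t-s|\le W.
\end{equation}
For $t\ge0$ and $u\in(0,1)$, let $q_t(u)\in L^1(\mu)$ be the $u$-quantile of $[0,1]\ni s\mapsto P(t+sW)$. For $z\in L^1(\mu)$, let
\[
\Lambda_t(u,z):=\frac1W\int_t^{t+W}\Big(u\big\|(P(s)-z)^+\big\|+(1-u)\big\|(z-P(s))^+\big\|\Big)\dd s.
\]
By \eqref{eq:window}, Lemma~\ref{lem:quantile} applies with $z_0=P(t)$. In particular, $q_t(u)\in C$ for almost all $u$, and
\[
M_t(u):=\Lambda_t(u,q_t(u))=\min_z\Lambda_t(u,z)\in[0,\Delta].
\]

We first collect three estimates. The windows $[t,t+W]$ and $[t+\sigma,t+\sigma+W]$ differ by moving $[t,t+\sigma]$ to $[t+W,t+W+\sigma]$. Hence, \eqref{eq:window} and Lemma~\ref{lem:quantile}(iii) imply
\begin{equation}\label{eq:speed}
\int_0^1\|q_{t+\sigma}(u)-q_t(u)\|\dd u\le\theta\Delta.
\end{equation}
In the same way, since the integrand in $\Lambda_t$ is $1$-Lipschitz in $P(s)$,
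\begin{equation}\label{eq:losslip}
|\Lambda_{t+h}(u,z)-\Lambda_t(u,z)|\le\theta\Delta\quad\text{for all }h\in[0,\sigma].
\end{equation}
For $y,z\in C$, monotonicity gives $(S(h)y-S(h)z)^+\le S(h)(y\vee z)-S(h)z$, and therefore $\|(S(h)y-S(h)z)^+\|\le\|(y-z)^+\|$. It follows that
\begin{equation}\label{eq:lossmon}
\Lambda_{t+h}(u,S(h)z)\le\Lambda_t(u,z)\quad\text{for all }z\in C\text{ and }h\ge0.
\end{equation}

Next, we choose the time. By \eqref{eq:lossmon}, one has $M_{t+\sigma}\le M_t$ almost everywhere. Summing over $t\in\{0,\sigma,\dots,(n-1)\sigma\}$, we find one such $t$ with
\begin{equation}\label{eq:diss}
\int_0^1\big(M_t(u)-M_{t+\sigma}(u)\big)\dd u\le\frac\Delta n\le\theta^2\eta^3\Delta.
\end{equation}
We fix this $t$, and consider only levels $u\in U$ with $q_t(u)\in C$.

By \eqref{eq:lossmon}, one has $\Lambda_{t+\sigma}(u,S(\sigma)q_t(u))\le M_t(u)$. We apply Lemma~\ref{lem:quantile}(ii) at time $t+\sigma$ with $\ep=\theta\eta^2$, and obtain a function $B_1\geq 0$ with $\int_UB_1\le4\theta\eta\Delta$ and
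\[
\|S(\sigma)q_t(u)-q_t(u)\|\le Q(u):=\|q_{t+\sigma}(u)-q_t(u)\|+\frac{M_t(u)-M_{t+\sigma}(u)}{\theta\eta^2}+B_1(u).
\]
By \eqref{eq:speed} and \eqref{eq:diss},
\[
\int_UQ(u)\dd u\le(1+5\eta)\theta\Delta=(1+5\eta)(1+\eta)v\sigma.
\]
For $h\in[0,\sigma]$, \eqref{eq:losslip} and \eqref{eq:lossmon} give $\Lambda_t(u,S(h)q_t(u))\le M_t(u)+\theta\Delta$. We apply Lemma~\ref{lem:quantile}(ii) at time $t$ with $\ep=\sqrt\theta=\eta^3/20$, and obtain a function $B_2\geq 0$ with $\int_UB_2\le4\sqrt\theta\Delta/\eta$ and
\[
\sup_{h\in[0,\sigma]}\|S(h)q_t(u)-q_t(u)\|\le R(u):=\sqrt\theta\Delta+B_2(u).
\]
Here, $\int_UR\le5\sqrt\theta\Delta/\eta\le\eta r/2$.

By Markov's inequality, $R\le r/2$ on a subset of $U$ of measure at least $1-3\eta$. This subset contains some $u$ with $q_t(u)\in C$ and
\[
Q(u)\le\frac{(1+5\eta)(1+\eta)}{1-3\eta}\,v\sigma\le(1+14\eta)v\sigma.
\]
By Lemma~\ref{lem:basic}(ii), $x':=q_t(u)$ belongs to $Z\big((1+14\eta)v,\frac r2\big)$. Since $t\le\theta^{-1}\eta^{-3}W$, Lemma~\ref{lem:quantile}(i) yields
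\[
\|x'-x\|\le\|q_t(u)-P(t)\|+r+vt\le\big(2\eta^{-2}+1+400\eta^{-10}\big)r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By the two lemmas, there is an absolute constant $c_1$ such that, for all $v,r>0$ and $\eta\in(0,1]$, every point of $Z(v,r)$ lies within distance $c_1\eta^{-10}r$ of a point of $Z\big((1+\eta)v,\frac78r\big)$. We start with $x_0:=x$ and apply this successively with $\eta_n:=\delta/(4n^2)$ for $n\in\N$. Since $\prod_n(1+\eta_n)\le e^{\delta/2}\le1+\delta$, we obtain points
\[
x_n\in Z\big((1+\delta)v,(\tfrac78)^nr\big)\quad\text{with}\quad\|x_n-x_{n-1}\|\le c_1(4n^2)^{10}(\tfrac78)^{n-1}\delta^{-10}r.
\]
These bounds are summable, so that $(x_n)_{n\in\N}$ converges to some $y\in C$ with $\|y-x\|\le c\,\delta^{-10}r$. By (S2), $y\in Z((1+\delta)v,0)$.

(ii) If $\omega_x(\tau)=0$, take $y=x$. Otherwise, $x\in Z(\omega_x(\tau)/\tau,\omega_x(\tau))$ by Lemma~\ref{lem:basic}(ii), and we apply (i) with $\delta=1$. The density of $D_L$ follows from (S3).
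\end{proof}

We record two consequences. The first describes the modulus of continuity of an orbit by a $K$-functional, as in the interpolation theory for semigroups that have a generator, cf.\ Br\'ezis \cite{Br}. The second is a continuous-time version of the formula for the minimal displacement of a single contraction, cf.\ Kohlberg and Neyman \cite{KN}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, one has, for all $x\in C$ and $\tau>0$,
\[
\tfrac12\omega_x(\tau)\le\inf_{y\in D_L}\big(\|x-y\|+\tau|y|_S\big)\le(c+2)\omega_x(\tau)
\]
and
\[
\inf_{y\in D_L}|y|_S=\lim_{t\to\infty}\frac{\|S(t)x-x\|}t.
\]
In particular, if $S$ has a bounded orbit, then it has orbits with arbitrarily small Lipschitz constant.
\end{corollary}

\begin{proof}
The first statement follows from $\omega_x(\tau)\le2\|x-y\|+\tau|y|_S$ and Theorem~\ref{thm:main}(ii). The limit in the second one exists by subadditivity and does not depend on $x$ by (S2). Hence, it is at most $|y|_S$ for all $y\in D_L$. If $v$ exceeds the limit, then $x\in Z(v,r)$ for some $r>0$, and Theorem~\ref{thm:main}(i) applies.
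\end{proof}

\section{Generation}\label{sec:generation}

In this section, we prove (K2) on sequence spaces. Let $(E_i)_{i\in\N}$ be finite-dimensional normed spaces, possibly trivial, whose norms we denote by $|\cdot|$. Let $X$ be their $c_0$-sum, or their $\ell^p$-sum for some $p\in[1,\infty)$. We write $x(i)\in E_i$ for the components of $x\in X$. Note that the norm of $X$ need not be smooth, even if $1<p<\infty$.

\begin{theorem}\label{thm:gen}
Every contraction semigroup $S$ on $X$ is generated by an m-accretive operator with dense domain. If $X$ is an $\ell^p$-sum, then, in addition, the limit $\lim_{h\downarrow0}\frac{S(h)x-x}h$ exists for a dense set of $x\in X$.
\end{theorem}

As in \cite{Ko,CL2,Bai,Re}, we start from the accretive operators $A_h:=(I-S(h))/h$ for $h\in(0,1]$. Their resolvents $J_h:=(I+A_h)^{-1}$ are contractions on $X$, and $y=J_hx$ is the unique solution of
\begin{equation}\label{eq:fixed}
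y=(1-\alpha)S(h)y+\alpha x,\quad\text{where }\alpha:=\frac h{1+h}.
\end{equation}

\begin{lemma}\label{lem:discrete}
Let $h\in(0,1]$, $\kappa>0$, $N\in\N$, and $x,y,z\in X$. Then
\begin{equation}\label{eq:discrete}
\|S(Nh)z-y\|\le\|z-y\|+h\sum_{k=1}^N\big[S(kh)z-y,-A_hy\big]_\kappa.
\end{equation}
Moreover, $\|J_hx-x\|\le3\omega_x(2)$.
\end{lemma}

\begin{proof}
Let $u_k:=S(kh)z-y$ and $w:=A_hy$. Then $\|u_k+hw\|=\|S(kh)z-S(h)y\|\le\|u_{k-1}\|$. The convexity of the norm gives $\|u_k\|-\|u_k+hw\|\le h[u_k,-w]_\kappa$, and \eqref{eq:discrete} follows by summation.

Now let $z=x$, $y=J_hx$, $\kappa=1$, and $N=\lceil1/h\rceil$. Since $A_hy=x-y$, each bracket equals $\|S(kh)x-x\|-\|S(kh)x-y\|$. Thus, $-\omega_x(2)\le Nh\big(2\omega_x(2)-\|x-y\|\big)$, and the claim follows from $Nh\ge1$.
\end{proof}

By Lemma~\ref{lem:discrete} and a diagonal argument, there is a sequence $h_m\downarrow0$ such that $J_{h_m}x$ converges componentwise for all $x$ in a countable dense set, and hence for all $x\in X$. We denote the limit by $Jx$. For an $\ell^p$-sum, Fatou's lemma gives $Jx\in X$. In this case, we also use that, if $e_m\to0$ componentwise and $\|e_m\|\to b$, then
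\begin{equation}\label{eq:split}
\|z+\beta e_m\|\to\Phi\big(\|z\|,|\beta|b\big),\quad\text{where }\Phi(a,b):=(a^p+b^p)^{1/p},
\end{equation}
for all $z\in X$ and $\beta\in\R$. This is clear for finitely supported $z$. By equicontinuity, it holds uniformly for $z$ in compact sets.

\begin{lemma}\label{lem:strong}
Unless $X$ is an $\ell^1$-sum, one has $Jx\in X$ and $\|J_{h_m}x-Jx\|\to0$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $y_m:=J_{h_m}x$ and $y:=Jx$. As in the smooth case, cf.\ \cite{Re}, we run the semigroup from a point that minimizes the limiting distance to $(y_m)_{m\in\N}$.

First, let $1<p<\infty$. Consider a subsequence along which $e_m:=y_m-y$ satisfies $\|e_m\|\to b$. With $w:=x-y$, one has $A_{h_m}y_m=w-e_m$. We apply \eqref{eq:discrete} to $y_m$, with $z=y$, $\kappa\in(0,1)$, and $N=\lceil t/h_m\rceil$. By \eqref{eq:split} and $\Phi(\cdot,b)\ge b$, we obtain in the limit
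\[
0\le\int_0^t\Big(\Phi\big(\|S(s)y-y-\kappa w\|,(1-\kappa)b\big)-b\Big)\dd s.
\]
Dividing by $t$ and letting $t\downarrow0$ gives $b^p\le\kappa^p\|w\|^p+(1-\kappa)^pb^p$. Therefore, $b^p\le\kappa^{p-1}\|w\|^p$ for all $\kappa\in(0,1)$, so that $b=0$.

Second, let $X$ be a $c_0$-sum. It suffices to show that
\[
b:=\lim_{N\to\infty}\limsup_{m\to\infty}\sup_{i>N}|y_m(i)|
\]
vanishes. Suppose that $\delta:=b/4>0$. Since $\limsup_i|y(i)|\le b$, there is some $N$ with $|x(i)|\le\delta$ and $|y(i)|\le b+\delta$ for all $i>N$. We define
\[
z(i):=y(i)\quad\text{for }i\le N\qquad\text{and}\qquad z(i):=\Big(1-\frac b{b\vee|y(i)|}\Big)y(i)\quad\text{for }i>N.
\]
Then $z\in X$, and $|z(i)|\le\delta$ for $i>N$. Moreover, $|y(i)-z(i)|\le b$ for all $i$. Splitting the components at a large index, we get $\limsup_m\|y_m-z\|\le b$.

Choose $t>0$ with $\omega_z(t)\le\delta$. Let $m$ be so large that $|y_m(i)-z(i)|\le\delta$ for all $i\le N$. We write $h:=h_m$, and set $d_k:=\|y_m-S(kh)z\|$ for $kh\le t$. The components of $y_m-S(kh)z$ with $i\le N$ have norm at most $2\delta$. For $k\ge1$, \eqref{eq:fixed} gives
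\[
y_m-S(kh)z=(1-\alpha)\big(S(h)y_m-S(kh)z\big)+\alpha\big(x-S(kh)z\big),
\]
so that the components with $i>N$ have norm at most $(1-\alpha)d_{k-1}+3\alpha\delta$. Together,
\[
(d_k-3\delta)^+\le\frac{(d_{k-1}-3\delta)^+}{1+h}.
\]
Iterating up to $k=\lfloor t/h_m\rfloor$ yields $\limsup_m\|y_m-S(t)z\|\le3\delta+e^{-t}\delta<b$. Since the components of $S(t)z$ tend to zero, this contradicts the definition of $b$.
\end{proof}

For $p=1$, we do not prove norm convergence. Instead, we show that the mass which escapes to infinity enters all inequalities with the favourable sign.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $A:=\{(Jx,x-Jx)\colon x\in X\}$. Then $I+A$ is onto. The remainders $e_m$ below are bounded and tend to zero componentwise. By Lemma~\ref{lem:strong} and \eqref{eq:split}, after passing to a subsequence, there is some $b\ge0$ with
\begin{equation}\label{eq:additive}
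\|z+\beta e_m\|\to\|z\|+|\beta|b
\end{equation}
for all $\beta\in\R$, uniformly for $z$ in compact sets. Here, $b=0$ unless $p=1$.

We first show that $A$ is accretive. Let $(y,w),(y',w')\in A$, $x:=y+w$, $x':=y'+w'$, and $e_m:=J_{h_m}x-J_{h_m}x'-(y-y')$. For $\lambda\in(0,1]$, the accretivity of $A_{h_m}$ reads
\[
\|y-y'+e_m\|\le\|y-y'+\lambda(w-w')+(1-\lambda)e_m\|.
\]
By \eqref{eq:additive}, it follows that $\|y-y'\|\le\|y-y'+\lambda(w-w')\|$. This extends to all $\lambda>0$ by convexity, so that $A$ is m-accretive.

Next, let $(y,w)\in A$, $x:=y+w$, and $e_m:=J_{h_m}x-y$. We apply \eqref{eq:discrete} to $J_{h_m}x$, with $\kappa\in(0,1]$ and $N=\lceil t/h_m\rceil$. By \eqref{eq:additive}, one has $[u-e_m,-w+e_m]_\kappa\to[u,-w]_\kappa-b$ uniformly for $u$ in compact sets. Since $b\ge0$, letting $m\to\infty$ and then $\kappa\downarrow0$ gives
\begin{equation}\label{eq:compatible}
\|S(t)z-y\|\le\|z-y\|+\int_0^t[S(s)z-y,-w]\dd s\quad\text{for all }z\in X\text{ and }t>0.
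\end{equation}
By (S1), all orbits of $S$ therefore satisfy \eqref{eq:integral}.

To see that $D(A)$ is dense, let $z\in X$ and $\lambda>0$, and choose $(y,w)\in A$ with $y+\lambda w=z$. For $s\le\lambda$,
\[
\lambda[S(s)z-y,-w]\le\|S(s)z-z\|-\|S(s)z-y\|\le2\omega_z(\lambda)-\|z-y\|.
\]
Hence, \eqref{eq:compatible} with $t=\lambda$ gives $\|z-y\|\le3\omega_z(\lambda)$, which tends to zero as $\lambda\downarrow0$. By the uniqueness in Theorem~\ref{thm:CLB}, the semigroup $S$ is generated by $A$.

Finally, \eqref{eq:compatible} with $z=y$ shows that $D(A)\subset D_L$. An $\ell^p$-sum is a separable dual space, and thus has the Radon--Nikod\'ym property. Hence, the orbit of each $y\in D(A)$ is differentiable almost everywhere, which proves the last statement.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Spaces with an accumulation point}

Let $\Omega$ be a locally compact separable metric space. We show that Theorem~\ref{thm:gen} does not extend from $c_0$ to $C_0(\Omega)$ if $\Omega$ has an accumulation point. The example is inspired by the observation of Crandall and Liggett \cite[Section~4]{CL1} that different m-accretive operators on $\R^2$ with the maximum norm can generate the same semigroup. We combine it with the device of Kisy\'nski \cite{Ki}, which turns a convergent sequence of semigroups into one semigroup on a space of convergent sequences.

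\begin{proposition}\label{prop:example}
If $\Omega$ is not discrete, then there is a contraction semigroup on $C_0(\Omega)$ with $D_L=C_0(\Omega)$ which is not generated by an m-accretive operator.
\end{proposition}

\begin{proof}
Let $H(\zeta):=(-1)\vee\zeta\wedge1$. For $n\in\N$, we consider the system
\begin{equation}\label{eq:planar}
\alpha'=-H\big(n(\alpha+\beta)\big),\qquad\beta'=-H\big(2n(\alpha+\beta)\big).
\end{equation}
For two solutions with $|\alpha-\tilde\alpha|\ge|\beta-\tilde\beta|$, one has $(\alpha-\tilde\alpha)(\alpha+\beta-\tilde\alpha-\tilde\beta)\ge0$, and thus $(\alpha-\tilde\alpha)(\alpha'-\tilde\alpha')\le0$. The same holds with the two components exchanged. Hence, the flow of \eqref{eq:planar} is a contraction in the maximum norm.

Let $\psi_t(a):=\sgn(a)(|a|-t)^+$, which is a contraction semigroup on $\R$, and let $a_0:=\frac12(\alpha(0)+\beta(0))$. As long as $|\alpha+\beta|\ge1/n$, both components move with velocity $-\sgn(a_0)$. Afterwards, they still move in this direction, and by at most $1/n$ in total. Consequently,
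\begin{equation}\label{eq:layer}
\big|\alpha(t)-\alpha(0)-\psi_t(a_0)+a_0\big|\le2/n\quad\text{for all }t\ge0,
\end{equation}
and likewise for $\beta$.

Choose distinct points $p,p_1,q_1,p_2,q_2,\dots$ in $\Omega$ with $p_n\to p$ and $q_n\to p$, and let $K$ be the compact set formed by them. For $f\in C(K)$, we define $T(t)f$ by applying the flow of \eqref{eq:planar} to $(f(p_n),f(q_n))$ and $\psi_t$ to $f(p)$. By \eqref{eq:layer}, $T(t)f$ is continuous. Thus, $T$ is a contraction semigroup on $C(K)$ with $\|T(t)f-f\|\le t$.

The extension theorem of Borsuk and Dugundji \cite{Du}, followed by multiplication with a cutoff function, gives a linear contraction $E\colon C(K)\to C_0(\Omega)$ with $(Ef)|_K=f$. We define
\[
S(t)f:=\med\big(f-t,\;ET(t)(f|_K),\;f+t\big)\quad\text{for }f\in C_0(\Omega),
\]
where $\med$ is the pointwise median. Then $S(t)$ is a contraction on $C_0(\Omega)$ with $\|S(t)f-f\|\le t$ and $(S(t)f)|_K=T(t)(f|_K)$. At each point of $\Omega$, the middle argument is $1$-Lipschitz in $t$. The value of $S(t)f$ moves towards it at unit speed until they meet, and follows it afterwards. This shows (S1).

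Suppose that $S$ is generated by an m-accretive operator $A$, and let $(y,w)\in A$. Let $V$ be a neighbourhood of $p_n$ with $V\cap K=\{p_n\}$, and let $\varphi\in C_0(\Omega)$ vanish outside $V$ and satisfy $0\le\varphi\le1=\varphi(p_n)$. For $\delta>0$ and $z:=y+\delta\varphi$, one has $\|S(s)z-y-\delta\varphi\|\le s$. For $s<\delta/2$ and small $\kappa$, the norm of $S(s)z-y-\kappa w$ therefore equals the supremum of this function over $V$, so that $[S(s)z-y,-w]\le-\inf_Vw$. By \eqref{eq:integral},
\[
\big(S(t)z-z\big)(p_n)\le\|S(t)z-y\|-\|z-y\|\le-t\inf_Vw\quad\text{for all }t<\delta/2.
\]
We divide by $t$, let $t\downarrow0$ and $\delta\downarrow0$, and shrink $V$. With $\zeta_n:=y(p_n)+y(q_n)$, this gives $H(n\zeta_n)\ge w(p_n)$. The same argument applies to $y-\delta\varphi$ and to the point $q_n$. Hence,
\[
w(p_n)=H(n\zeta_n)\quad\text{and}\quad w(q_n)=H(2n\zeta_n)=H\big(2w(p_n)\big).
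\]
Letting $n\to\infty$ yields $w(p)=H(2w(p))$, that is, $w(p)\in\{-1,0,1\}$. If $y(p)\ne0$, it also yields $w(p)=\sgn y(p)$. In all cases, $y(p)+w(p)\notin(0,1)$. Thus, $I+A$ is not onto, which is a contradiction.
\end{proof}

\begin{corollary}
Every contraction semigroup on $C_0(\Omega)$ has a dense Lipschitz set. All of these semigroups are generated by m-accretive operators if and only if $\Omega$ is discrete.
\end{corollary}

\begin{proof}
If $\Omega$ is discrete, then it is at most countable, and $C_0(\Omega)$ is a $c_0$-sum of copies of $\R$. The claim now follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:gen}, and Proposition~\ref{prop:example}.
\end{proof}

\subsection{Evolutions of sets}

The indicator functions of sets of finite measure form a closed sublattice $C$ of $L^p(\mu)$ for all $p\in[1,\infty)$. For $p=1$, a monotone contraction semigroup on $C$ is a continuous evolution $E\mapsto E_t$ of sets which preserves inclusions and does not increase the measure of symmetric differences. By Theorem~\ref{thm:main}, every set of finite measure can then be approximated by sets with $\mu(E_t\triangle E)=O(t)$.

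In this generality, case (b) of Theorem~\ref{thm:main} is specific to $p=1$. Consider the translations $E_t:=E+t$ on $\R$, which act on $C\subset L^p(\R)$ by monotone isometries, and let $p>1$. If the indicator function of $E$ belongs to $D_L$, then $\mu(E_t\triangle E)=O(t^p)$. The left-hand side is subadditive in $t$, so that it vanishes identically. Hence, $E$ is a null set, and $D_L=\{0\}$.

\appendix

\section{Quantiles of families of integrable functions}\label{app:quantiles}

In this appendix, we prove the facts used in Lemma~\ref{lem:L1}. Let $\mu$ be a $\sigma$-finite measure on a set $\Omega$. We identify a Bochner integrable map $f\colon[0,1]\to L^1(\mu)$ with an element of $L^1([0,1]\times\Omega)$. For $\xi\in\R$ and $u\in(0,1)$, we define, pointwise on $\Omega$,
\[
F(\xi):=\int_0^1\mathbf 1_{\{f(s)\le\xi\}}\dd s\quad\text{and}\quad q(u):=\inf\{\xi\in\R\colon F(\xi)\ge u\}.
\]
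We call $q(u)$ the \emph{$u$-quantile} of $f$. For $z\in L^1(\mu)$, let
\[
\Lambda(u,z):=\int_0^1\Big(u\big\|(f(s)-z)^+\big\|+(1-u)\big\|(z-f(s))^+\big\|\Big)\dd s.
\]
This is the loss function of quantile regression, cf.\ Koenker and Bassett \cite{KB}.

\begin{lemma}\label{lem:quantile}
Let $z_0\in L^1(\mu)$ with $\int_0^1\|f(s)-z_0\|\dd s\le\Delta$. Let $\eta\in(0,\frac12)$ and $U:=[\eta,1-\eta]$.
\begin{itemize}
\item[(i)] For all $u\in U$, one has $\|q(u)-z_0\|\le\Delta/\eta$.
\item[(ii)] For all $u\in(0,1)$, $q(u)$ minimizes $\Lambda(u,\cdot)$. Moreover, for $\ep\in(0,\eta/2]$, the function $B(u):=\|q(u+\ep)-q(u-\ep)\|$ satisfies $\int_UB\le4\ep\Delta/\eta$ and
\[
\|z-q(u)\|\le\frac{\Lambda(u,z)-\Lambda(u,q(u))}\ep+B(u)
\]
for all $u\in U$ and $z\in L^1(\mu)$.
\item[(iii)] If $\tilde q$ denotes the quantiles of a second map $\tilde f$, then
\[
\int_0^1\|q(u)-\tilde q(u)\|\dd u\le\int_0^1\|f(s)-\tilde f(s)\|\dd s.
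\]
\item[(iv)] If $f$ is continuous with values in a closed sublattice $C$, then $q(u)\in C$ for almost all $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) At almost every point of $\Omega$, the function $q$ is nondecreasing and has the same distribution as $f$. Hence, $g:=\int_0^1|q(u)-z_0|\dd u$ satisfies $\|g\|\le\Delta$. By monotonicity,
\begin{equation}\label{eq:spread}
\eta|q(u)-z_0|\le g\quad\text{for all }u\in U,\quad\text{and}\quad\tfrac\eta2\big(q(1-\tfrac\eta2)-q(\tfrac\eta2)\big)\le g.
\end{equation}

(ii) The convex function $\xi\mapsto\int_0^1\big(u(f(s)-\xi)^++(1-u)(\xi-f(s))^+\big)\dd s$ has the right derivative $F(\xi)-u$. Therefore,
\[
\Lambda(u,z)-\Lambda(u,q(u))=\int_\Omega\int_{q(u)}^z\big(F(\xi)-u\big)\dd\xi\dd\mu\ge0.
\]
Since $F(\xi)\ge u+\ep$ for $\xi\ge q(u+\ep)$ and $F(\xi)<u-\ep$ for $\xi<q(u-\ep)$, this expression is at least
\[
\ep\big\|(z-q(u+\ep))^+\big\|+\ep\big\|(q(u-\ep)-z)^+\big\|\ge\ep\big(\|z-q(u)\|-B(u)\big).
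\]
Moreover, by \eqref{eq:spread},
\[
\int_U\big(q(u+\ep)-q(u-\ep)\big)\dd u=\int_{1-\eta-\ep}^{1-\eta+\ep}q(u)\dd u-\int_{\eta-\ep}^{\eta+\ep}q(u)\dd u\le\frac{4\ep}\eta\,g.
\]
Integration over $\Omega$ gives the bound on $\int_UB$.

(iii) Pointwise on $\Omega$, Fubini's theorem gives
\[
\int_0^1|q(u)-\tilde q(u)|\dd u=\int_\R|F(\xi)-\tilde F(\xi)|\dd\xi\le\int_0^1|f(s)-\tilde f(s)|\dd s.
\]

(iv) The quantiles of $f_N(s):=f(\lfloor Ns\rfloor/N)$ are the pointwise order statistics of $N$ elements of $C$. They are obtained by finitely many lattice operations, so that they belong to $C$. By (iii), along a subsequence, they converge to $q(u)$ in $L^1(\mu)$ for almost all $u$.
\end{proof}

\end{document}
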